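\documentclass[fontsize=11pt,DIV=13,paper=letter]{scrartcl}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\SL}{\mathrm{SL}(2,\Z)}
\newcommand{\GL}{\mathrm{GL}(2,\Z)}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{\Large An elementary solution of the Membership Problem for
nonsingular $2\times 2$ integer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Potapov and Semukhin that membership
is decidable in finitely generated semigroups of nonsingular $2\times 2$
integer matrices. We show that any product of generators that equals the
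target matrix can be bracketed so that all intermediate results are
polynomially bounded in the entries of the input. It therefore suffices to
close the set of generators under multiplication, discarding every result
that exceeds the bound.

The proof consists of two inequalities about adding one row of a matrix to
the other, and one minimal choice. It uses no automata, normal forms or
structure theory of $\GL$.
\end{abstract}

\section{Introduction}

When each step of a system applies one of finitely many linear maps, the runs
of the system correspond to products of matrices. Asking whether some run has
a prescribed effect leads to the following question.

\medskip\noindent
{\bf Membership problem:} The input is a finite set $F$ of square matrices
and a matrix $M$ of the same size. Is $M$ a product of matrices from $F$,
with repetitions allowed?
\medskip

Over the integers the problem is undecidable in dimension six by a result of
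Markov \cite{Markov}, and in dimension three by a result of Paterson
\cite{Paterson}, who needed only the target $M=0$. A recent preprint of
Quartz, Shevchenko, De Sterck and Liu \cite{QSDL} proves undecidability for
$M=0$ in dimension two, with just one singular generator. Further results are
surveyed in \cite{Dong}.

For nonsingular generators in dimension two the situation is different.
Choffrut and Karhum\"aki \cite{CK} solved the problem for $\GL$, and this
case is now known to be NP-complete \cite{BHP}. Potapov and Semukhin
\cite{PS} then proved decidability for all nonsingular $2\times2$ integer
matrices. They encode the elements of $\GL$ by canonical words, and they move
finite automata across the remaining generators, one at a time, by means of
Smith normal forms and cosets of subgroups of finite index. Diekert, Potapov
and Semukhin \cite{DPS} later obtained the theorem within a more general
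theory of flat rational sets of matrices over $\mathbb{Q}$. Their treatment
uses commensurators, the transfer of rational sets between groups and
subgroups, and the fact that $\GL$ has a free subgroup of finite index. Both
proofs reduce the problem to regular subsets of $\GL$, which must then be
handled by a separate argument.

In this paper we work with the matrices themselves and treat all nonzero
determinants alike. The obstacle to a naive search is that a product with a
small value can have very large prefixes. An example is $T^mT^{-m}=I$, where
$T=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$. However, if we
evaluate this product from the middle outwards, then we meet only $T$,
$T^{-1}$ and $I$. We prove that every product can be evaluated in a similarly
economical order.

Several ideas behind this proof are old. For products equal to $I$ in $\GL$,
the existence of a bounded bracketing is essentially the triangulation
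property of virtually free groups studied by Muller and Schupp \cite{MS}.
Closing a finite structure under products goes back at least to Benois'
method for free groups \cite{Benois}. Lemma~\ref{lem:reduced} below is the
classical reduction of binary quadratic forms due to Lagrange and Gauss; see
\cite{Conway} for the underlying tree of bases. Lemma~\ref{lem:stable} is in
the spirit of Raney's theorem \cite{Raney} that a finite transducer can apply
a fixed integer matrix to a continued fraction. Our contribution is to derive
the bounded bracketing directly from row operations, with an explicit bound
and for arbitrary nonzero determinants. None of the results cited above is
used in the proof.

\section{Preliminaries}

All matrices are of size $2\times2$, and all vectors are rows. For a finite
set $F\subseteq\Z^{2\times2}$, we write $\la F\ra$ for the set of products of
matrices from $F$. As in \cite{PS}, the empty product $I$ is included. The
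group of integer matrices with determinant $1$ is $\SL$.

We write $x\cdot y$ for the scalar product and $|x|$ for the Euclidean
length. Note that $|x|\ge1$ for every nonzero integer vector $x$. The
\emph{norm} of a matrix $X$ with rows $x,y$ is
$\|X\|=\sqrt{|x|^2+|y|^2}$. The Cauchy--Schwarz inequality gives
$\|XY\|\le\|X\|\,\|Y\|$. The adjugate $\adj X$ has the same entries as $X$ up
to order and sign, and $\adj(X)X=\det(X)I$. Hence $\|X^{-1}\|\le\|X\|$
whenever $X$ is a nonsingular integer matrix.

\section{Main result}

Our aim is a new proof of the following theorem.

\begin{theorem}[Potapov and Semukhin \cite{PS}]\label{thm:main}
Given a finite set $F\subseteq\Z^{2\times2}$ of nonsingular matrices and a
matrix $M\in\Z^{2\times2}$, it is decidable whether $M\in\la F\ra$.
\end{theorem}

{\it Outline of the proof.} The prefixes of a product equal to $M$ have
determinants at most $|\det M|$ in absolute value. In
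Section~\ref{sec:one} we recall that a matrix which is large compared with
its determinant can be made smaller by a row operation. In
Section~\ref{sec:two} we show that the same operation still works after the
matrix is multiplied on the right by a generator. So a whole stretch of large
prefixes can be made smaller by a single operation. In Section~\ref{sec:gen}
we apply such operations until a prefix inside the stretch becomes small, and
we cut the product at that point. Repeating this gives the bracketing, and
the theorem follows.

\medskip
{\it Remark.} The algorithm runs in time polynomial in the size of the input
written in unary, and hence in exponential time for binary input. It also
applies to regular sets of nonsingular integer matrices. Both facts are
verified in the Appendix. The bound stated in \cite{PS} is exponential space,
but exponential time can also be deduced from \cite{DPS}.

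\subsection{Row operations on a single matrix}\label{sec:one}

\begin{definition}
An \emph{operation} adds one row of a matrix to the other row, or subtracts
it from the other row. Thus there are four operations, and each has the form
$X\mapsto EX$ with $E\in\SL$. The operation \emph{shortens} $X$ if
$\|EX\|<\|X\|$.
\end{definition}

\begin{lemma}\label{lem:reduced}
If $X\in\Z^{2\times2}$ is nonsingular and $\|X\|>2|\det X|$, then some
operation shortens~$X$.
\end{lemma}

\begin{proof}
Let $x,y$ be the rows of $X$, and suppose that no operation shortens $X$.
The inequalities $|x\pm y|\ge|x|$ and $|y\pm x|\ge|y|$ say that
$2|x\cdot y|\le|y|^2$ and $2|x\cdot y|\le|x|^2$. Therefore
\[
(\det X)^2=|x|^2|y|^2-(x\cdot y)^2\ge\tfrac34|x|^2|y|^2 .
\]
Since $|x|,|y|\ge1$, we get
$\|X\|^2\le2|x|^2|y|^2\le\frac83(\det X)^2$, contrary to the assumption.
\end{proof}

\subsection{Multiplication by one factor: $X$ and $XA$}\label{sec:two}

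\begin{lemma}\label{lem:stable}
Let $X,A\in\Z^{2\times2}$ be nonsingular. If at least one of $X$ and $XA$ has
norm greater than $3\|A\|\,|\det X|$, then $X$ and $XA$ are shortened by
exactly the same operations.
\end{lemma}

\begin{proof}
Suppose that some operation shortens one of the two matrices but not the
other. We show that both norms are at most $3\|A\|\,|\det X|$.

Let $x$ be the row of $X$ that the operation changes. Let $y$ be the other
row, negated if necessary, so that $x$ is replaced by $x-y$. Put $u=2x-y$,
and write $x',y',u'$ for $xA,yA,uA$. The operation decreases $\|X\|^2$ by
$|x|^2-|x-y|^2=u\cdot y$, and it decreases $\|XA\|^2$ by $u'\cdot y'$.
Exactly one of these two numbers is positive, so
\begin{equation}\label{eq:sign}
(u\cdot y)(u'\cdot y')\le0 .
\end{equation}

Let $Z$ be the matrix with rows $u=(u_1,u_2)$ and $y=(y_1,y_2)$. Then
$|\det Z|=2|\det X|$, and $ZA$ has rows $u'$ and $y'$. Hence the matrix
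$\det(Z)A=\adj(Z)\,(ZA)$ has rows $y_2u'-u_2y'$ and $u_1y'-y_1u'$. Adding
their squared lengths, we obtain
\begin{equation}\label{eq:id}
4(\det X)^2\|A\|^2=|y|^2|u'|^2+|u|^2|y'|^2-2(u\cdot y)(u'\cdot y').
\end{equation}
The vectors $u,y,u',y'$ are rows of nonsingular integer matrices, so each has
length at least~$1$. By \eqref{eq:sign} and \eqref{eq:id}, both $|u|^2+|y|^2$
and $|u'|^2+|y'|^2$ are therefore at most $4(\det X)^2\|A\|^2$.

Finally, $x=\frac12(u+y)$ implies $|x|^2\le\frac12(|u|^2+|y|^2)$, and so
\[
\|X\|^2=|x|^2+|y|^2\le\tfrac32\big(|u|^2+|y|^2\big)\le6(\det X)^2\|A\|^2 .
\]
The same computation with $x',y',u'$ gives the same bound for $\|XA\|^2$.
\end{proof}

\subsection{General case: $M=A_1\cdots A_n$}\label{sec:gen}

The next definition says that a product can be bracketed so that all its
intermediate results have norm at most $K$.

\begin{definition}
A nonempty sequence of matrices $A_1,\dots,A_n$ is \emph{$K$-bounded} if
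$\|A_1\cdots A_n\|\le K$ and either $n=1$, or there is $k$ with $1\le k<n$
such that $A_1,\dots,A_k$ and $A_{k+1},\dots,A_n$ are both $K$-bounded.
\end{definition}

\begin{proposition}\label{prop:bracket}
Let $M=A_1\cdots A_n$, where $n\ge1$ and $A_1,\dots,A_n\in\Z^{2\times2}$ are
nonsingular. Suppose that $M,A_1,\dots,A_n$ have norm at most $N$, and let
$C=3N|\det M|$. Then the sequence $A_1,\dots,A_n$ is $C^2$-bounded.
\end{proposition}

\begin{proof}
Let $P_0=I$ and $P_k=A_1\cdots A_k$. Since $\det P_k$ divides $\det M$, we
have $1\le|\det P_k|\le|\det M|$. For $0\le i<j\le n$, call $U\in\SL$ a
\emph{witness} for $(i,j)$ if
\[
\|UP_i\|\le C\quad\text{and}\quad\|UP_j\|\le C .
\]
The identity matrix is a witness for $(0,n)$. So it is enough to prove, by
induction on $j-i$, that if $(i,j)$ has a witness, then $A_{i+1},\dots,A_j$
is $C^2$-bounded.

Among the witnesses for $(i,j)$, choose $U$ for which the positive integer
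$\|UP_i\|^2$ is smallest, and put $X_k=UP_k$. Then
\[
\|A_{i+1}\cdots A_j\|=\|X_i^{-1}X_j\|\le\|X_i\|\,\|X_j\|\le C^2 .
\]
This settles the case $j-i=1$, so let $j-i\ge2$. If $\|X_k\|\le C$ for some
$k$ with $i<k<j$, then $U$ is a witness for both $(i,k)$ and $(k,j)$, and the
induction hypothesis finishes the proof.

Suppose instead that $X_{i+1},\dots,X_{j-1}$ all have norm greater than $C$.
Then for every $k$ with $i<k\le j$, at least one of $X_{k-1}$ and
$X_k=X_{k-1}A_k$ has norm greater than $C\ge3\|A_k\|\,|\det X_{k-1}|$. By
Lemma~\ref{lem:stable}, the matrices $X_i,X_{i+1},\dots,X_j$ are all
shortened by the same operations. As $\|X_{i+1}\|>C\ge2|\det X_{i+1}|$,
Lemma~\ref{lem:reduced} provides an operation $X\mapsto EX$ that shortens
$X_{i+1}$. It therefore shortens $X_i$ and $X_j$ as well. Thus $EU$ is a
witness for $(i,j)$ with $\|EUP_i\|<\|UP_i\|$, which contradicts the choice
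of~$U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $M=I$, the answer is yes, and if $\det M=0$, the answer is no. Otherwise,
let $N$ be the least integer that bounds the norms of $M$ and of all matrices
in $F$, and put
\[
K=9N^2(\det M)^2 .
\]
Start with $S=F$. As long as there are $Y,Z\in S$, not necessarily distinct,
with $\|YZ\|\le K$ and $YZ\notin S$, add $YZ$ to $S$. The process stops,
because all members of $S$ have norm at most $K$, and there are at most
$(2K+1)^4$ such integer matrices.

We claim that $M\in\la F\ra$ if and only if $M$ belongs to the final set $S$.
Clearly $S\subseteq\la F\ra$. Conversely, induction on the length shows that
$S$ contains the product of every $K$-bounded sequence of matrices from $F$.
By Proposition~\ref{prop:bracket}, every nonempty sequence of matrices from
$F$ with product $M$ is $K$-bounded.
\end{proof}

The test $M\in S$ decides whether a nonsingular $M$ is a \emph{nonempty}
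product of generators, also when $M=I$. So the theorem holds under either
convention about the empty product.

\section{Appendix}

\subsection{Regular sets and the running time}

Consider a finite automaton whose transitions are labelled by nonsingular
matrices from $\Z^{2\times2}$. It \emph{accepts} $M$ if $M$ is the product of
the labels along some path from an initial state to a final state. The sets
of matrices accepted in this way are called \emph{regular}. The set
$\la F\ra$ is accepted by an automaton with one state.

\begin{corollary}
Given such an automaton and a matrix $M\in\Z^{2\times2}$, one can decide
whether $M$ is accepted. The time needed is polynomial in the number of
states, the number of transitions, and the largest absolute value of an entry
of $M$ or of a label.
\end{corollary}

\begin{proof}
A singular $M$ is rejected, and the empty path is checked directly. Define
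$N$ and $K$ as in the proof of Theorem~\ref{thm:main}, with $F$ the set of
labels. Whenever there are transitions $p\xrightarrow{Y}r$ and
$r\xrightarrow{Z}q$ with $\|YZ\|\le K$, add the transition
$p\xrightarrow{YZ}q$, and repeat until nothing new can be added.

Every transition obtained in this way represents a nonempty path of the
original automaton with the same endpoints and the same product. Conversely,
by induction on the length, every path whose sequence of labels is
$K$-bounded is represented by a transition. By
Proposition~\ref{prop:bracket}, a nonempty path from $p$ to $q$ with product
$M$ exists if and only if the transition $p\xrightarrow{M}q$ is present at
the end. It remains to check this for all initial $p$ and final $q$.

With $s$ states there are never more than $t=s^2(2K+1)^4$ transitions. So
there are at most $t+1$ rounds, each of which examines at most $t^2$ pairs of
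transitions. Since $|\det M|\le\frac12\|M\|^2$, we have $K\le\frac94N^6$, and
$N$ is at most twice the largest absolute value of an input entry. This gives
the stated time bound.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BHP}
P.~C. Bell, M.~Hirvensalo, and I.~Potapov.
\newblock The membership problem for subsemigroups of $GL_2(\Z)$ is
NP-complete.
\newblock {\em Information and Computation}, 296:105132, 2024.

\bibitem{Benois}
M.~Benois.
\newblock Parties rationnelles du groupe libre.
\newblock {\em C. R. Acad. Sci. Paris, S\'er. A}, 269:1188--1190, 1969.

\bibitem{CK}
C.~Choffrut and J.~Karhum\"aki.
\newblock Some decision problems on integer matrices.
\newblock {\em RAIRO Theor. Inform. Appl.}, 39(1):125--131, 2005.

\bibitem{Conway}
J.~H. Conway.
\newblock {\em The Sensual (Quadratic) Form}.
\newblock Carus Mathematical Monographs 26. Mathematical Association of
America, 1997.

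\bibitem{DPS}
V.~Diekert, I.~Potapov, and P.~Semukhin.
\newblock Decidability of membership problems for flat rational subsets of
$\mathrm{GL}(2,\mathbb{Q})$ and singular matrices.
\newblock {\em SIAM J. Comput.}, 2024. arXiv:1910.02302.

\bibitem{Dong}
R.~Dong.
\newblock Recent advances in algorithmic problems for semigroups.
\newblock arXiv:2309.10943, 2023.

\bibitem{Markov}
A.~Markov.
\newblock On certain insoluble problems concerning matrices.
\newblock {\em Doklady Akad. Nauk SSSR}, 57(6):539--542, 1947.

\bibitem{MS}
D.~E. Muller and P.~E. Schupp.
\newblock Groups, the theory of ends, and context-free languages.
\newblock {\em J. Comput. System Sci.}, 26(3):295--310, 1983.

\bibitem{Paterson}
M.~S. Paterson.
\newblock Unsolvability in $3\times3$ matrices.
\newblock {\em Studies in Applied Mathematics}, 49:105--107, 1970.

\bibitem{PS}
I.~Potapov and P.~Semukhin.
\newblock Decidability of the membership problem for $2\times2$ integer
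matrices.
\newblock In {\em Proceedings of SODA 2017}, pages 170--186, 2017.
arXiv:1604.02303.

\bibitem{QSDL}
T.~Quartz, I.~O. Shevchenko, H.~De~Sterck, and J.~Liu.
\newblock Mortality is undecidable for $2\times2$ integer matrices.
\newblock arXiv:2611.06562, 2026.

\bibitem{Raney}
G.~N. Raney.
\newblock On continued fractions and finite automata.
\newblock {\em Math. Ann.}, 206:265--283, 1973.

\end{thebibliography}

\end{document}
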